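\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\cyc}{\mathrm{cyc}}

\title{The Computational Threshold for Recovering Small Communities\\ in the Planted Partition Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the computational cost of recovery in the planted partition model with $n^{\chi}$ communities, constant average degree $d$ and constant internal degree $a=d\lambda>1$. For $\chi\ge1/2$, we prove that the threshold for weak recovery by low-degree polynomials is exactly $d\lambda^{1/\chi}=1$, and that a polynomial-time algorithm reaches it. Within the low-degree framework, this answers a question of Chin, Mossel, Sohn and Wein, with no logarithmic or constant loss. We also quantify the hardness. For every $\chi\in(0,1)$, below the Kesten--Stigum bound, polynomials of degree $n^\delta$ fail when $\delta<\delta^*=1-\chi\log d/\log(1/\lambda)$, while time $n^{O(n^\delta)}$ suffices for every nonnegative $\delta>\delta^*$. The lower bound rests on a new dual certificate built by Abel--Gontcharoff interpolation. The same certificate gives a lower bound for arbitrary community sizes and edge densities, which covers power-law partitions.
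\end{abstract}

\section{Introduction}

In the planted partition model (PPM), $n$ vertices are split into hidden communities. Two vertices are adjacent with probability $p$ if they share a community and with probability $q$ otherwise. Write $d$ for the average degree and $a$ for the average number of additional neighbors that a vertex owes to its community. For a bounded number of communities of equal size, efficient recovery is predicted to be possible exactly above the Kesten--Stigum (KS) bound $a^2=d$~\cite{DKMZ}.

Networks with many small communities behave differently. G\"osgens and Dreveton~\cite{GD} showed that a rule based on common neighbors recovers small communities of very different sizes, provided that they are dense enough. They left the recovery thresholds for such partitions as an open problem. A basic form of this problem is to decide how sparse a small community can be before no efficient method finds it.

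This has been open even for communities of equal size. For $k=n^\chi$ communities with $\chi>1/2$, Chin, Mossel, Sohn and Wein~\cite{CMSW} discovered that the KS bound can be beaten. With $\lambda=a/d$, their algorithm succeeds once $d\lambda^{1/\chi}$ exceeds a large multiple of $(\log d)^2$. They asked whether this is the threshold up to logarithmic factors, whether the transition is sharp, and whether there is a matching lower bound for low-degree polynomials. Carpentier, Giraud and Verzelen~\cite{CGV} proved such a bound up to factors polylogarithmic in $n$. Because of these factors, their result does not apply when $a$ and $d$ are constants. They also proposed a candidate for the exact threshold.

We determine the threshold for constant $a$ and $d$. It is
\[
a=d^{\min\{1-\chi,\,1/2\}} .
\]
Above it, polynomials of degree $O(\log n)$ and polynomial-time algorithms achieve weak recovery. Below it, polynomials of degree $n^{\Omega(1)}$ fail. The case $\chi<1/2$ is due to~\cite{CMSW}, and the case $\chi\ge1/2$ is new. The threshold differs from the candidate of~\cite{CGV}.

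We further describe the whole hard phase by one exponent,
\begin{equation}\label{eq:delta}
\delta^*=1-\chi\,\frac{\log d}{\log(d/a)} .
\end{equation}
For every $\chi\in(0,1)$ and every $a>1$ below the threshold, degree $n^{\delta^*-\varepsilon}$ is insufficient and time $\exp(n^{\delta^*+\varepsilon})$ is sufficient. These bounds match under the usual correspondence between degree and running time.

The exponent has a simple meaning. Suppose that we guess $m$ vertices of a community of size $s=n/k$ and explore the graph from them. The exploration reaches a constant fraction of the community after $\log(s/m)/\log a$ steps, and of the graph after $\log(n/m)/\log d$ steps. The community comes first when $m$ exceeds $n^{\delta^*}$. Our main contribution is the proof that polynomials of smaller degree cannot do better. This proof also applies to communities of arbitrary sizes, at the price of a constant factor in the signal strength.

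\medskip
\textbf{Notation.} We identify a graph $\alpha$ with its set of edges and write $X^\alpha=\prod_{e\in\alpha}X_e$. Vertices $1$ and $2$ are the \emph{roots}. The set $V(\alpha)$ consists of the roots and the endpoints of the edges of $\alpha$, and $V^\circ(\alpha)$ is the set of endpoints other than $2$. We put $v(\alpha)=|V(\alpha)|-2$ and call $\ell(\alpha)=|\alpha|-v(\alpha)$ the \emph{excess} of $\alpha$. The cycle rank $\cyc(\alpha)$ is the number of edges, minus the number of vertices, plus the number of components. An event holds with high probability (w.h.p.) if its probability tends to $1$.

\medskip
\textbf{Structure of the paper.} Section~\ref{sec:setting} defines the model and reviews earlier work. Section~\ref{sec:framework} presents the algorithm and the tools behind the lower bounds. Section~\ref{sec:balanced} contains the results for balanced partitions, and Section~\ref{sec:arbitrary} those for arbitrary and power-law partitions. Section~\ref{sec:discussion} discusses what remains open. The longer proofs are in the appendix.

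\section{Problem Setting}\label{sec:setting}

Let $k\ge2$, let $\pi$ be a probability vector on $[k]$ with positive entries, and let $0<q<p<1$. The labels $\sigma_1,\dots,\sigma_n$ are drawn independently from $\pi$, and $T$ is the partition of $[n]$ that they induce. Given $\sigma$, each pair $e=ij$ is an edge of $G$ independently with probability
\[
\Lambda_e(\sigma)=q+(p-q)\1\{\sigma_i=\sigma_j\}.
\]
We write $Y_e=\1\{e\in G\}$. The model is \emph{balanced} if $\pi$ is uniform. In that case we set
\[
s=n/k,\qquad a=s(p-q),\qquad d=nq+a,\qquad \lambda=a/d .
\]

\subsection{Recovery Criteria}

As in~\cite{GD}, we compare an estimated partition $C$ with $T$ by their correlation coefficient. Let $m_C$, $m_T$ and $m_{CT}$ count the pairs of vertices that are grouped together by $C$, by $T$, and by both. Then
\[
\rho(C,T)=\frac{m_{CT}\binom n2-m_Cm_T}{\sqrt{m_C\big(\binom n2-m_C\big)\,m_T\big(\binom n2-m_T\big)}} .
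\]
An algorithm achieves \emph{weak recovery} if $\rho(C,T)$ is bounded below by a positive constant w.h.p.

The corresponding quantity for polynomials is the \emph{low-degree correlation}~\cite{SchW,SW},
\[
\Corr_{\le D}=\sup_{\deg f\le D}\frac{\E[f(Y)\,x]}{\sqrt{\E[f(Y)^2]\,\E[x^2]}},\qquad x=\1\{\sigma_1=\sigma_2\}-\P(\sigma_1=\sigma_2).
\]
Like $\rho$, it is a Pearson correlation with the indicator that two vertices share a community. The coefficients of $f$ may depend on all model parameters. We say that degree $D$ \emph{fails} if $\Corr_{\le D}\to0$. Degree $D$ is commonly taken as a proxy for running time $\exp(D)$, up to logarithmic factors in the exponent~\cite{Hop}.

\subsection{Related Works}

\textbf{Many communities.} Luo and Gao~\cite{LG} proved low-degree lower bounds for growing $k$, which reach the KS bound up to logarithmic factors when $k\le\sqrt n$. Sohn and Wein~\cite{SW} obtained the sharp constant for bounded $k$, and Chin et al.~\cite{CMSW} extended it to $\chi<1/2$, for degree $n^c$ with a small constant $c$. For $\chi<1/2$ and $a^2>d$, the latter paper also proves $\Corr_{\le O(\log n)}=\Omega(1)$ and gives a polynomial-time algorithm that labels a constant fraction of the vertices correctly. For $\chi\ge1/2$, Carpentier et al.~\cite{CGV,CGV2} located the threshold at $p-q\approx q^{1-\chi}$, up to powers of $\log n$, over a wide range of densities. Their upper bounds count motifs attached to the two roots, as does our polynomial in Appendix~\ref{app:poly}.

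\medskip
\textbf{A single community.} The comparison of $\log a/\log s$ with $\log d/\log n$ is the log-density criterion of Bhaskara et al.~\cite{BCCFV} for planted dense subgraphs. At the level of polynomial exponents, matching low-degree lower bounds were proved for detection by Dhawan, Mao and Wein~\cite{DMW}. They were proved for recovery by Fu and Sohn~\cite{FS}, for degree $n^\delta$ with some $\delta>0$. Both proofs control the effect of rare events by conditioning. Our certificate uses no such conditioning. The idea of trading running time for signal by enumerating sets of seeds appears in~\cite{BCCFV,DKWB}.

\section{Theoretical Framework and Algorithm}\label{sec:framework}

\subsection{Seed Expansion}

The algorithm is designed for the balanced model. It tries all pairs of seed sets, grows a candidate community from each pair, and tests the candidates on edges that were set aside. Its parameters $\varepsilon,m,L,t,h,\varphi'$ are chosen in Appendix~\ref{app:algo}.

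\begin{algo}[Seed Expansion]\label{alg}\leavevmode
\begin{enumerate}
\item Place each edge of $G$ independently in $G_1$, $G_2$ or $G_3$, with probabilities $1-2\varepsilon$, $\varepsilon$ and $\varepsilon$. Color each vertex red or blue by a fair coin.
\item For each pair of disjoint vertex sets $S_1,S_2$ of size $m$, do the following. Let $B_i$ be the ball of radius $L$ around $S_i$ in $G_1$. Let $A_0$ be the set of blue vertices that have at least $t$ red $G_2$-neighbors in each of $B_1$ and $B_2$. The \emph{candidate} $A$ is the set of vertices that lie on a $G_1$-path of length at most $2h$ between two distinct vertices of $A_0$.
\item Keep the candidates that satisfy $\varphi's\le|A|\le2s$ and span at least $(1-\varepsilon)\varepsilon a|A|^2/(2s)$ edges of $G_3$.
\item Scan the kept candidates in any order. If at most $\sqrt\varepsilon|A|$ vertices of $A$ are already assigned, make its unassigned vertices a new block. Output the blocks, with all remaining vertices as singletons.
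\end{enumerate}
\end{algo}

For constant $h$, the running time is $n^{2m+O(1)}$.

\subsection{Technical Tools for the Lower Bounds}\label{sec:tools}

Fix a label $z$, and write $\P_z$ and $\E_z$ for conditioning on $\sigma_2=z$. We follow the duality method of Sohn and Wein~\cite{SW}. It asks for a random variable $U$ with small second moment such that $\E_z[Uf]=\E[f\mid\sigma_1=\sigma_2=z]$ for every $f$ of degree at most $D$. Our $U$ has one term for each graph $\alpha$, and we are free to choose the labels on $V(\alpha)$ at which this term is supported.

\begin{definition}\label{def:relabel}
A \emph{relabeling of height $H$} assigns to every graph $\alpha$ a map $\tau^\alpha\colon V(\alpha)\to[k]$ with $\tau^\alpha_2=z$. In addition, each $i\in V(\alpha)\setminus\{2\}$ has a \emph{level} $h_i(\alpha)\in\{1,\dots,H\}$. Whenever $\alpha\subseteq\alpha'$, we require that $h_i(\alpha)\le h_i(\alpha')$, and that $\tau_i^\alpha=\tau_i^{\alpha'}$ if these two levels are equal.
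\end{definition}

Fix a constant $q_0$ and put $X_e(\sigma)=\Lambda_e(\sigma)-q_0$. The \emph{coefficients} $g_\alpha$ of a relabeling are defined by
\begin{equation}\label{eq:system}
\E\big[X^\beta\mid\sigma_1=\sigma_2=z\big]=\sum_{\alpha\subseteq\beta}g_\alpha\,\E\big[X^{\beta\setminus\alpha}\mid\sigma_{V(\alpha)}=\tau^\alpha\big]\qquad\text{for all }\beta .
\end{equation}
The term $\alpha=\beta$ equals $g_\beta$. The system therefore has a unique solution, and $g_\emptyset=1$.

We will choose the relabeling at random. Let $\nu_\alpha$ be the law of $\tau^\alpha$, let $\|g_\alpha\|_\infty$ be the largest possible value of $|g_\alpha|$, and put
\[
\mu_\alpha(\tau)=\P_z\big(\sigma_{V(\alpha)}=\tau,\ \alpha\subseteq G\big),\qquad
\cE_\alpha=\frac{\|g_\alpha\|_\infty^2}{(1-p)^{|\alpha|}}\,\max_\tau\frac{\nu_\alpha(\tau)}{\mu_\alpha(\tau)} .
\]

\begin{lemma}\label{lem:dual}
For every random relabeling and every polynomial $f$ of degree at most $D$,
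\[
\E[f\mid\sigma_1=\sigma_2=z]^2\le\E_z[f^2]\sum_{|\alpha|\le D}\cE_\alpha .
\]
If $\tau_1^\emptyset$ has law $\pi$, then also $\big(\E[f\mid\sigma_1=\sigma_2=z]-\E_z[f]\big)^2\le\E_z[f^2]\sum_{1\le|\alpha|\le D}\cE_\alpha$.
\end{lemma}

Bounding the solution of~\eqref{eq:system} by direct recursion costs a factorial in the size of $\alpha$, which is too much to reach $\delta^*$. The next lemma is the key step. It shows that for bounded height the cost is only exponential. We state it for multigraphs, for which Definition~\ref{def:relabel} and~\eqref{eq:system} make equal sense, so that we can later treat a long path as one edge.

\begin{lemma}\label{lem:coef}
Consider the subgraphs of a finite multigraph with roots $1$ and $2$, in which loops are allowed. For each edge $e=ij$, let $X_e(\sigma)$ be a constant plus $b_e\1\{\sigma_i=\sigma_j\}$. Take a relabeling of height $H$ that only uses labels $y$ with $\pi_y\le\pi_z$. Then:
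\begin{enumerate}
\item[(a)] $|g_\alpha|\le(2H)^{|\alpha|}(2\pi_z)^{v(\alpha)}\prod_{e\in\alpha}|b_e|$.
\item[(b)] If $\alpha\ne\emptyset$ and $g_\alpha\neq0$, then $1\in V^\circ(\alpha)$, and every vertex of $V^\circ(\alpha)$ is connected to $1$ in $\alpha$.
\item[(c)] Suppose that each $X_{ij}$ has mean zero over $\sigma_j\sim\pi$ for every value of $\sigma_i$. Then $g_\alpha=0$ if some non-root vertex has degree one in $\alpha$.
\end{enumerate}
\end{lemma}

The proof uses a multilinear form of Abel--Gontcharoff interpolation, in which different derivatives are evaluated at different points. Its counting step is related to the known links between Gontcharoff polynomials, epidemics~\cite{LP} and parking functions~\cite{KY}.

It remains to choose $\nu_\alpha$. To make $\cE_\alpha$ small, it should resemble the law of the labels given $\alpha\subseteq G$. A dense part of $\alpha$ is likely to lie inside one community, so we give it the label $z$. Dense parts are defined as follows. For $\kappa>0$ and $0<\theta\le1$, let
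\begin{equation}\label{eq:w}
w(\gamma)=\kappa^{|\gamma|}\,\theta^{|V^\circ(\gamma)|},
\end{equation}
and let $\core(\alpha)$ be the union of all maximizers of $w$ among the subgraphs of $\alpha$.

\begin{lemma}\label{lem:core}
If $\alpha\subseteq\alpha'$, then $\core(\alpha)\subseteq\core(\alpha')$. Moreover, $w(\core(\alpha))\ge w(\alpha)^{2-r}$ for all $r\in[1,2]$.
\end{lemma}

The first claim keeps the height small. The second turns the factor $w(\alpha)^2$ of a plain second-moment bound into $w(\alpha)^r$. This is how $d\lambda^r$ replaces the KS quantity $d\lambda^2$.

\section{Recovery of Balanced Partitions}\label{sec:balanced}

\subsection{The Threshold and the Exponent}

For $a>1$, let $\zeta>0$ solve $\zeta=1-e^{-a\zeta}$, and put $\varphi(a)=\P(\mathrm{Poi}(a\zeta)\ge2)$. This is the limiting fraction of vertices in the $2$-core of an Erd\H os--R\'enyi graph with mean degree $a$. It is positive and continuous, and it tends to $1$ as $a\to\infty$.

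\begin{theorem}\label{thm:main}
Fix $1<a<d$ and $\chi\in(0,1)$. Consider the balanced model with $k=n^{\chi+o(1)}$, and let $\delta^*$ be given by~\eqref{eq:delta}.
\begin{enumerate}
\item[(i)] If $a^2<d$ and $0\le\delta<\delta^*$, then $\Corr_{\le n^\delta}^2=O\big((\log n)^6/s\big)$.
\item[(ii)] If $\delta\ge0$ and $\delta>\delta^*$, then for every $\varepsilon'>0$, Algorithm~\ref{alg} with suitable parameters runs in time $n^{O(n^\delta)}$ and returns a partition $C$ with $\rho(C,T)\ge\varphi(a)-\varepsilon'$ w.h.p.
\item[(iii)] If $\delta^*<0$, then $\Corr_{\le D}=\Omega(1)$ for some $D=O(\log n)$.
\end{enumerate}
\end{theorem}

The exponent $\delta^*$ has the same sign as $d^{1-\chi}-a$, and hence as $1-d\lambda^{1/\chi}$. For $\chi\ge1/2$, the inequality $a<d^{1-\chi}$ implies $a^2<d$. We therefore obtain the following.

\begin{corollary}\label{cor:threshold}
In the setting of Theorem~\ref{thm:main}, let $\chi\ge1/2$. If $d\lambda^{1/\chi}<1$, then degree $n^\delta$ fails for some $\delta>0$. If $d\lambda^{1/\chi}>1$, then $\Corr_{\le O(\log n)}=\Omega(1)$ and weak recovery is possible in polynomial time.
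\end{corollary}

This includes the critical case $k\asymp\sqrt n$, which was also left open in~\cite{CMSW}. The transition is sharp in the following sense. The accuracy guaranteed by~(ii) does not vanish as $a$ decreases to the threshold. It tends to $\varphi(d^{1-\chi})$, which is close to $1$ for large $d$.

\begin{example}
Let $k\sim n^{2/3}$ and $q=6/n$, so that $d=a+6$. The threshold $a^3=a+6$ is at $a=2$, while the KS bound is at $a=3$. The candidate threshold of~\cite{CGV} is $p-q\sim(4q)^{1/3}$ here, that is, $a=24^{1/3}\approx2.88$. Polynomial-time recovery is thus possible below it, which answers Question~1 of~\cite{CGV} in the negative. At $a=3/2$ we have $\delta^*\approx0.165$. Degree $n^{0.16}$ fails there, and time $\exp(n^{0.17})$ suffices.
\end{example}

\begin{example}
Fix $d$ and let $a$ increase to the threshold. For $\chi\ge1/2$, the exponent $\delta^*$ decreases continuously to $0$. For $\chi<1/2$, it decreases only to $1-2\chi$ as $a\uparrow\sqrt d$, although degree $O(\log n)$ suffices for $a>\sqrt d$ by~\cite{CMSW}. The required degree therefore jumps at the KS bound, from at least about $n/k^2$ to $O(\log n)$.
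\end{example}

\subsection{A Lower Bound at All Densities}

Part~(i) follows from a non-asymptotic bound, in which the number of communities and the edge density are unrestricted.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $M$ with the following property. In the balanced model, let $r\in[1,2]$ and $\varepsilon\in(0,1)$ satisfy
\[
\eta:=\frac{d\lambda^r}{1-p}\le1-\varepsilon,
\]
and put $\Gamma=M\varepsilon^{-9}(\log k)^6$. If $D\le n/(\Gamma\eta k^r)$, then $\Corr^2_{\le D}\le\Gamma\eta k/n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The solution of $d\lambda^{r^*}=1$ is $r^*=\log d/\log(d/a)$. It lies in $(1,2)$ because $1<a<\sqrt d$. Since $\delta<\delta^*=1-\chi r^*$, we can choose $r\in(r^*,2]$ with $\delta<1-\chi r$. Then $d\lambda^r<1$, $p\to0$ and $n/k^r=n^{1-\chi r+o(1)}$. Hence Theorem~\ref{thm:sharp} applies for large $n$, with a fixed $\varepsilon$.
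\end{proof}

\section{Recovery of Arbitrary and Power-law Partitions}\label{sec:arbitrary}

We now let $\pi$ be arbitrary. For a label $z$, put
\[
s_z=n\pi_z,\qquad N_z=n\sum_{y:\,\pi_y\le\pi_z}\pi_y .
\]
Thus $N_z$ is the expected number of vertices in communities that are no larger than community $z$. The following bound treats each community separately, and it holds even when one member of the community is revealed.

\begin{theorem}\label{thm:arbitrary}
There is an absolute constant $c>0$ with the following property. Let $r\in[1,2]$, $D\ge1$ and a label $z$ satisfy
\begin{equation}\label{eq:cond}
\frac{(p-q)^r}{q^{r-1}(1-p)}\,\max\Big\{D,\ \frac{s_z^r}{N_z^{r-1}}\Big\}\le c .
\end{equation}
Then every polynomial $f$ of degree at most $D$ satisfies
\[
\E_z\big[f\,\1\{\sigma_1=z\}\big]^2\le2\,(s_z/N_z)^{r-1}\,\pi_z\,\E_z[f^2].
\]
\end{theorem}

For comparison, the Cauchy--Schwarz inequality gives $\pi_z\E_z[f^2]$ on the right.

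\begin{corollary}\label{cor:arbitrary}
Fix $r\in(1,2]$, and draw a label $Z$ with $\P(Z=z)$ proportional to $\pi_z^2$. If $s_Z/N_Z\to0$ in probability and $Z$ satisfies~\eqref{eq:cond} w.h.p., then $\Corr_{\le D}\to0$.
\end{corollary}

\begin{proof}
Let $u_z=\min\{1,2(s_z/N_z)^{r-1}\}$ if $z$ satisfies~\eqref{eq:cond}, and $u_z=1$ otherwise. Then $\E[u_Z]\to0$. Put $P=\sum_z\pi_z^2$. By Theorem~\ref{thm:arbitrary} and Cauchy--Schwarz,
\[
\E[f\1\{\sigma_1=\sigma_2\}]\le\sum_z\pi_z\sqrt{u_z\pi_z\E_z[f^2]}\le\sqrt{P\,\E[u_Z]\,\E[f^2]} .
\]
Hence $\Corr_{\le D}\le(\sqrt{\E[u_Z]}+\sqrt P)/\sqrt{1-P}$. Finally, $P^2\le\sum_z\pi_z^3$ gives $P\le\E[\pi_Z]\le\E[s_Z/N_Z]\to0$.
\end{proof}

\begin{example}[Power-law partitions]
In the power-law partitions of~\cite{GD}, $\pi_y$ is proportional to $W_y$, where the $W_y$ are i.i.d.\ Pareto variables with finite variance. We condition on them. Let $k\asymp n^\chi$ with $\chi\in[1/2,1)$, and let $p\le1/2$. By the law of large numbers, the law of $W_Z$ converges to the $W^2$-biased Pareto law, which has no atom at its left endpoint. It follows that $ks_Z/n$ and $n/N_Z$ are bounded in probability. For $r=1/\chi$, so is $s_Z^r/N_Z^{r-1}$. Degree $D$ therefore fails whenever
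\[
p-q\ll q^{1-\chi}D^{-\chi}.
\]
This extends the barrier found in~\cite{CGV} for balanced partitions to power-law sizes.
\end{example}

\begin{example}[A single community]
Let $s_z=n^{1-\chi}$ and let all other entries of $\pi$ tend to zero. In the limit we obtain a planted dense subgraph, with $N_z=n$. Suppose that $p\le1/2$, that $nq\to\infty$, and that $s_z(p-q)=(nq)^u$ with $0<u<\min\{1-\chi,1/2\}$. Take $r$ slightly larger than $1/(1-u)$ in~\eqref{eq:cond}. Then polynomials of degree $n^\delta$ have vanishing correlation with membership in the community, for every $\delta<1-\chi/(1-u)$. This is the exponent~\eqref{eq:delta} with $a=d^u$, and it gives an explicit degree for the graph case of the lower bound in~\cite{FS}.
\end{example}

\section{Discussion and Future Work}\label{sec:discussion}

\textbf{Scope of the hardness results.} Our lower bounds are unconditional statements about polynomials. They are evidence of hardness for general algorithms, but they do not prove it, and general forms of the low-degree conjecture are known to fail~\cite{Mao}. Also, for $\delta^*>0$ the matching upper bound is a running time. We have not constructed a successful polynomial of degree $n^{\delta^*+\varepsilon}$.

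\medskip
\textbf{Unequal sizes.} Theorem~\ref{thm:arbitrary} loses a constant factor, and we do not give a matching algorithm for general $\pi$. When sizes differ and $p$ is common to all communities, vertex degrees carry information. We expect the sharp constant to depend on the size distribution in that case.

\medskip
\textbf{Optimal accuracy.} Algorithm~\ref{alg} aims only at the $2$-core of each community, and it uses the model parameters. It would be interesting to find the best correlation attainable in polynomial time, and to attain it with a parameter-free rule in the spirit of~\cite{GD}.

\appendix

\section{Proofs for Section~\ref{sec:framework}}

\subsection{Proof of Lemma~\ref{lem:dual}}

Let $\bar g_\alpha(\tau)$ be the expectation of $g_\alpha\1\{\tau^\alpha=\tau\}$ over the relabeling, so that $|\bar g_\alpha(\tau)|\le\|g_\alpha\|_\infty\nu_\alpha(\tau)$. Write $\pi(\tau)=\P_z(\sigma_{V(\alpha)}=\tau)$, so that $\mu_\alpha(\tau)=\pi(\tau)\Lambda^\alpha(\tau)$. Define
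\[
U_\alpha=\frac{\bar g_\alpha(\sigma_{V(\alpha)})}{\pi(\sigma_{V(\alpha)})}\prod_{e\in\alpha}\frac{Y_e-\Lambda_e}{\Lambda_e(1-\Lambda_e)},\qquad U=\sum_{|\alpha|\le D}U_\alpha .
\]
Given $\sigma$, the $Y_e$ are independent with means $\Lambda_e$. Therefore
\[
\E\Big[(Y-q_0)^\beta\prod_{e\in\alpha}\frac{Y_e-\Lambda_e}{\Lambda_e(1-\Lambda_e)}\,\Big|\,\sigma\Big]=\1\{\alpha\subseteq\beta\}\,X^{\beta\setminus\alpha}(\sigma).
\]
For $|\beta|\le D$, it follows that $\E_z[U\,(Y-q_0)^\beta]$ is the average over the relabeling of the right side of~\eqref{eq:system}. The left side of~\eqref{eq:system} is $\E[(Y-q_0)^\beta\mid\sigma_1=\sigma_2=z]$. These products span the polynomials of degree at most $D$ on binary inputs, so $\E_z[Uf]=\E[f\mid\sigma_1=\sigma_2=z]$.

The $U_\alpha$ are orthogonal given $\sigma$, and
\[
\E_z[U_\alpha^2]=\sum_\tau\frac{\bar g_\alpha(\tau)^2}{\mu_\alpha(\tau)\,(1-\Lambda(\tau))^\alpha}\le\frac{\|g_\alpha\|^2_\infty}{(1-p)^{|\alpha|}}\sum_\tau\frac{\nu_\alpha(\tau)^2}{\mu_\alpha(\tau)}\le\cE_\alpha .
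\]
The first claim follows by Cauchy--Schwarz. If $\tau^\emptyset_1$ has law $\pi$, then $U_\emptyset=1$, and we apply Cauchy--Schwarz to $U-1$ instead. \qed

\subsection{Proof of Lemma~\ref{lem:coef}}

\textbf{An explicit solution.} Let $\sigma_1=\sigma_2=z$, and let the other labels be independent with law $\pi$. Let $\sigma^\alpha$ be the labeling that equals $\tau^\alpha$ on $V(\alpha)$ and $\sigma$ elsewhere. A \emph{chain} to $\alpha$ is a sequence $\emptyset=\alpha_0\subsetneq\alpha_1\subsetneq\dots\subsetneq\alpha_u=\alpha$. With the convention $\sigma^{\alpha_{-1}}=\sigma$, its \emph{value} is
\begin{equation}\label{eq:value}
\prod_{t=1}^u\ \prod_{e\in\alpha_t\setminus\alpha_{t-1}}\big(X_e(\sigma^{\alpha_{t-2}})-X_e(\sigma^{\alpha_{t-1}})\big).
\end{equation}
Let $\Phi_\alpha$ be the sum of the values of all chains to $\alpha$, with $\Phi_\emptyset=1$. Expanding a product gives, for $t\ge0$,
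\[
X^{\beta\setminus\alpha_t}(\sigma^{\alpha_{t-1}})=X^{\beta\setminus\alpha_t}(\sigma^{\alpha_t})+\sum_{\alpha_t\subsetneq\alpha_{t+1}\subseteq\beta}\big(X(\sigma^{\alpha_{t-1}})-X(\sigma^{\alpha_t})\big)^{\alpha_{t+1}\setminus\alpha_t}\,X^{\beta\setminus\alpha_{t+1}}(\sigma^{\alpha_t}).
\]
The last factor has the form of the left side, with $t+1$ in place of $t$. Iterating from $t=0$ yields
\[
X^\beta(\sigma)=\sum_{\alpha\subseteq\beta}\Phi_\alpha\,X^{\beta\setminus\alpha}(\sigma^\alpha).
\]
Here $\Phi_\alpha$ depends only on the coordinates of $\sigma$ in $V(\alpha)$, and $\sigma^\alpha$ only on those outside $V(\alpha)$. Taking expectations shows that the numbers $\E[\Phi_\alpha]$ solve~\eqref{eq:system}. Hence $g_\alpha=\E[\Phi_\alpha]$.

\medskip
\textbf{Counting chains.} Set $h_i(\alpha)=0$ if $i=2$ or $i\notin V(\alpha)$, and set all levels of $\alpha_{-1}$ to $0$. For $e=ij$, put $h_e=h_i+h_j$. Call a chain \emph{admissible} if
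\[
h_e(\alpha_{t-1})>h_e(\alpha_{t-2})\qquad\text{for all $t\ge1$ and all }e\in\alpha_t\setminus\alpha_{t-1}.
\]
This property does not depend on $\sigma$. If it fails for some $e$, then neither endpoint of $e$ changes its label between $\alpha_{t-2}$ and $\alpha_{t-1}$, and the value~\eqref{eq:value} is zero.

Given an admissible chain, assign to each $e\in\alpha_t\setminus\alpha_{t-1}$ the code $c_e=h_e(\alpha_{t-1})\in\{1,\dots,2H\}$. We claim that
\[
\alpha_t=\{e\in\alpha:\ c_e\le h_e(\alpha_{t-1})\}\qquad\text{for all }t\ge1 .
\]
Suppose that $e$ is added at step $t'$. If $t'\le t$, then $c_e\le h_e(\alpha_{t-1})$ by monotonicity. If $t'>t$, then $c_e>h_e(\alpha_{t'-2})\ge h_e(\alpha_{t-1})$. This proves the claim. The codes thus determine the chain, so at most $(2H)^{|\alpha|}$ chains to $\alpha$ are admissible.

\medskip
\textbf{The value of one chain.} Fix an admissible chain to $\alpha\neq\emptyset$. Every edge of $\alpha_1$ is incident to $1$, the only vertex with a positive level in $\alpha_0$. Let $j$ be a non-root vertex of $\alpha$, let $t$ be the first step with $j\in V(\alpha_t)$, and pick an edge $e=ij$ in $\alpha_t$. Since $h_j(\alpha_{t-1})=0$, admissibility forces $i\in V(\alpha_{t-1})\setminus\{2\}$. Induction on $t$ proves~(b).

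In both terms of the factor of $e$ in~\eqref{eq:value}, the vertex $j$ has label $\sigma_j$. This factor therefore vanishes unless
\[
\sigma_j\in\{\sigma_i^{\alpha_{t-2}},\ \sigma_i^{\alpha_{t-1}}\}.
\]
Each of these two labels is either $\sigma_i$ or a label used by the relabeling. Going through the vertices in order of appearance, we see that at most $2^{v(\alpha)}$ choices of $\sigma_{V(\alpha)}$ give a nonzero value. All of them use only labels $y$ with $\pi_y\le\pi_z$, so each has probability at most $\pi_z^{v(\alpha)}$. The value is at most $\prod_e|b_e|$ in modulus. This proves~(a).

Finally, suppose that a non-root vertex $j$ has degree one in $\alpha$, with edge $e$. In any chain, $\sigma_j$ appears only in the factor of $e$, and it is the label of $j$ in both terms. Under the hypothesis of~(c), both terms have mean zero over $\sigma_j$. This proves~(c). \qed

\subsection{Proof of Lemma~\ref{lem:core}}

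We use the standard argument for supermodular functions. The function $|V^\circ(\cdot)|$ is submodular and $\theta\le1$, so $w(\gamma\cup\gamma')w(\gamma\cap\gamma')\ge w(\gamma)w(\gamma')$. Let $\gamma$ be a maximizer in $\alpha$, and $\gamma'$ a maximizer in $\alpha'\supseteq\alpha$. Then $w(\gamma\cap\gamma')\le w(\gamma)$, so $\gamma\cup\gamma'$ is a maximizer in $\alpha'$. This proves monotonicity. The case $\alpha'=\alpha$ shows that $\core(\alpha)$ is itself a maximizer. Hence $w(\core(\alpha))\ge\max\{1,w(\alpha)\}\ge w(\alpha)^{2-r}$. \qed

\section{Proofs for Balanced Partitions (Section~\ref{sec:balanced})}

Call a nonempty graph $\alpha$ \emph{reduced} if it satisfies the conclusion of Lemma~\ref{lem:coef}(b) and every non-root vertex has degree at least two. Its \emph{branch vertices} are the roots and the vertices of degree at least three. They cut $\alpha$ into \emph{segments}, which are paths or cycles whose ends are branch vertices and whose interior vertices are not. Summing degrees gives $\ell(\alpha)\ge1$. If there are $m'$ segments and $v'$ non-root branch vertices, then $2m'\ge3v'$, and so
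\begin{equation}\label{eq:kernel}
m'-v'=\ell(\alpha),\qquad v'\le2\ell(\alpha),\qquad m'\le3\ell(\alpha).
\end{equation}
We will use the Fortuin--Kasteleyn expansion~\cite{FK}. Since $\Lambda_{ij}=\frac dn(1-\lambda+k\lambda\1\{\sigma_i=\sigma_j\})$,
\begin{equation}\label{eq:FK}
\Lambda^\alpha(\sigma)=\Big(\frac dn\Big)^{|\alpha|}\sum_{F\subseteq\alpha}(1-\lambda)^{|\alpha\setminus F|}(k\lambda)^{|F|}\,\1\{\sigma\text{ is constant on each component of }F\}.
\end{equation}
Finally, two applications of $y^j/j!\le e^y$ give
\begin{equation}\label{eq:fact}
\frac{(v+2)^{2m}}{v!\,m!}\le e^{2(v+2)}(v+2)^{m-v}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Fix any label $z$ and take $q_0=d/n$. Then
\[
X_{ij}=\frac an\,\psi(\sigma_i,\sigma_j),\qquad\text{where }\psi(y,y')=k\1\{y=y'\}-1 .
\]
For a uniform label $y'$, we have
\begin{equation}\label{eq:psi}
\E_{y'}[\psi(y,y')]=0,\qquad\E_{y'}[\psi(y,y')\psi(y',y'')]=\psi(y,y'').
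\end{equation}
Take $\kappa=k\lambda$ and $\theta=1/k$ in~\eqref{eq:w}. For a reduced graph, $|V^\circ(\alpha)|=v(\alpha)+1$, and so $w(\alpha)=\lambda^{|\alpha|}k^{\ell(\alpha)-1}$.

\medskip
\textbf{Step 1: the relabeling.} Let $R=\lceil2\varepsilon^{-1}\log k\rceil\ge2$. Let $\Xi$ contain each pair of vertices independently with probability $\lambda$, and let $\xi_1,\dots,\xi_n$ be uniform labels, independent of each other and of $\Xi$. Consider the graph
\[
F(\alpha)=\core(\alpha)\cup(\Xi\cap\alpha)
\]
on the vertex set $V(\alpha)$. Call one of its components \emph{frozen} if it contains the vertex $2$, or an edge of $\core(\alpha)$, or at least $R$ vertices. Let $\tau^\alpha$ equal $z$ on the frozen components. On any other component, let it equal $\xi_j$, where $j$ is the smallest vertex of that component.

Let the level of a vertex be $R$ if its component is frozen, and the size of its component otherwise. By Lemma~\ref{lem:core}, components only grow as $\alpha$ grows, and frozen vertices stay frozen. This is therefore a relabeling of height $R$. Moreover, $\tau_1^\emptyset=\xi_1$ is uniform.

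\medskip
\textbf{Step 2: the coefficients.} By~\eqref{eq:psi} and Lemma~\ref{lem:coef}(b,c), $g_\alpha=0$ unless $\alpha$ is empty or reduced. Fix a reduced graph $\gamma$ with excess $\ell$. A subgraph that contains part of a segment, but not all of it, has a non-root vertex of degree one. So every $\alpha\subseteq\gamma$ with $g_\alpha\ne0$ is a union of segments of $\gamma$.

Consider the equations~\eqref{eq:system} in which $\beta$ is a union of segments of $\gamma$. Only unions of segments $\alpha$ contribute to them. The interior vertices of the segments in $\beta\setminus\alpha$ lie outside $V(\alpha)$, so we can average over their labels using~\eqref{eq:psi}. We do the same on the left side. This replaces a segment $S$ with ends $i,j$ by the single factor $(a/n)^{|S|}\psi(\sigma_i,\sigma_j)$.

The result is the system~\eqref{eq:system} for the multigraph whose edges are the segments of $\gamma$, with $b_S=k(a/n)^{|S|}$ and with the relabeling restricted to the branch vertices. Its solution is unique, so we may bound $g_\gamma$ by applying Lemma~\ref{lem:coef}(a) to this multigraph. By~\eqref{eq:kernel},
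\begin{equation}\label{eq:g}
|g_\gamma|\le(2R)^{m'}\Big(\frac2k\Big)^{v'}k^{m'}\Big(\frac an\Big)^{|\gamma|}\le(32R^3)^\ell\,k\,w(\gamma)\Big(\frac dn\Big)^{|\gamma|}.
\end{equation}
The loss is exponential in the excess only, and not in the number of edges. This is what preserves the sharp constant.

\medskip
\textbf{Step 3: the density ratio.} Let $\alpha$ be reduced, and write $K=\core(\alpha)$ and $v=v(\alpha)$. For $K\subseteq F\subseteq\alpha$, let $u(F)$ be the number of components of $(V(\alpha),F)$ that are not frozen. Then
\[
\nu_\alpha(\tau)\le\sum_{K\subseteq F\subseteq\alpha}\lambda^{|F\setminus K|}(1-\lambda)^{|\alpha\setminus F|}\,k^{-u(F)}\,\1\{\tau\text{ is constant on each component of }F\}.
\]
Contract $V^\circ(K)\cup\{2\}$ to one vertex. This leaves $v+2-|V^\circ(K)|$ vertices, and hence at least $v+2-|V^\circ(K)|-|F\setminus K|$ components. One of them contains the contracted vertex. Among the others, at most $(v+1)/R\le|\alpha|/R$ are frozen. Thus
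\[
u(F)\ge v+1-|V^\circ(K)|-|F\setminus K|-|\alpha|/R,
\]
which gives
\[
\lambda^{|F\setminus K|}k^{-u(F)}\le\frac{k^{|\alpha|/R}}{w(K)}\,k^{-(v+1)}(k\lambda)^{|F|}.
\]
We have $\mu_\alpha(\tau)=k^{-(v+1)}\Lambda^\alpha(\tau)$. Comparing with~\eqref{eq:FK} term by term, and then using Lemma~\ref{lem:core}, we obtain
\begin{equation}\label{eq:ratio}
\frac{\nu_\alpha(\tau)}{\mu_\alpha(\tau)}\le\Big(\frac nd\Big)^{|\alpha|}\frac{k^{|\alpha|/R}}{w(\alpha)^{2-r}} .
\end{equation}

\medskip
\textbf{Step 4: summation.} Put $\bar\eta=\eta k^{1/R}$. Since $k^{1/R}\le e^{\varepsilon/2}$, we have $\bar\eta\le2\eta$ and $\bar\eta\le e^{-\varepsilon/2}\le1-\varepsilon/3$. By~\eqref{eq:g} and~\eqref{eq:ratio}, a reduced graph $\alpha$ with excess $\ell$ satisfies
\[
\cE_\alpha\le k^{2-r}\,(2^{10}R^6k^r)^\ell\,(\bar\eta/n)^{|\alpha|}.
\]
Such a graph is determined by its $v'\le2\ell$ non-root branch vertices and its set of $m'=\ell+v'$ segments. There are at most $(v'+2)^2n^{L-1}$ possible segments of length $L$. Using~\eqref{eq:fact} and $v'+2\le4\ell$, we get
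\[
\sum_{\substack{\alpha\text{ reduced}\\ \ell(\alpha)=\ell}}\Big(\frac{\bar\eta}n\Big)^{|\alpha|}\le\sum_{v'=0}^{2\ell}\frac{n^{v'}}{v'!\,m'!}\Big(\frac{(v'+2)^2\,\bar\eta}{n(1-\bar\eta)}\Big)^{m'}\le\Big(\frac{12e^8\,\ell\,\bar\eta}{n(1-\bar\eta)^3}\Big)^\ell .
\]
Let $y=\Gamma\eta k^r/(8n)$. Since $R\le4\varepsilon^{-1}\log k$, the graphs of excess $\ell$ contribute at most $k^{2-r}(\ell y)^\ell$ in total, once $M$ is large enough. We have $\ell\le|\alpha|\le D$ and $Dy\le1/2$. Therefore
\[
\sum_{1\le|\alpha|\le D}\cE_\alpha\le k^{2-r}\,y\sum_{\ell\ge1}\ell\,2^{1-\ell}=4k^{2-r}y .
\]
By the symmetry of the labels, $\E_z[f^2]=\E[f^2]$ and $\E[fx]=k^{-1}\big(\E[f\mid\sigma_1=\sigma_2=z]-\E_z[f]\big)$. Also $\E[x^2]=(k-1)/k^2$. Lemma~\ref{lem:dual} now gives
\[
\Corr^2_{\le D}\le\frac{4k^{2-r}y}{k-1}\le8k^{1-r}y=\frac{\Gamma\eta k}n ,
\]
as claimed. \qed

\subsection{Proof of Theorem~\ref{thm:main}(ii)}\label{app:algo}

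Since $\delta^*<1-\chi$, we may assume that $\delta<1-\chi$. We condition on labels for which all communities have size $(1+o(1))s$, which holds w.h.p. The maximum degree of $G$ is then at most $\log n$ w.h.p. Let $\varepsilon>0$ be small, and put
\[
a_1=(1-2\varepsilon)a,\quad a_2=(1-3\varepsilon)a>1,\quad m=\lceil m_0n^\delta\rceil,\quad L=\Big\lceil\frac{\log(s/m)}{\log a_2}\Big\rceil,\quad\varphi'=\varphi(a_1)-\varepsilon .
\]
The constants $m_0$, $t$ and $h$ are chosen below, in this order. The inequality $\delta>\delta^*$ is equivalent to $\delta+(1-\chi-\delta)\log d/\log a<1$. So for small $\varepsilon$ and large $n$,
\begin{equation}\label{eq:L}
md^L\le n^{1-\Omega(1)},\qquad a^L\le(s/m)\,n^{O(\varepsilon)}.
\end{equation}
In each community $Q$, fix two disjoint sets $S_1,S_2$ of size $m$. In Steps 1--4 we study the sets $B_1,B_2,A_0,A$ built from this pair. All estimates are uniform in $Q$.

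\medskip
\textbf{Step 1: the balls cover a constant fraction of $Q$.} Explore $G_1[Q]$ from $S_i$ by breadth-first search. Suppose that at most $c_1s$ vertices have been found and that the current generation has size $Z$. If the constant $c_1>0$ is small, the size of the next generation is binomial with mean at least $(1-\frac52\varepsilon)aZ$. By the Chernoff bound, it is smaller than $a_2Z$ with probability at most $e^{-c_2Z}$, for a constant $c_2>0$. Since $ma_2^L\ge s$, it follows that
\[
\P\big(\text{the search finds at most $c_1s$ vertices within $L$ steps}\big)\le\sum_{j\ge0}e^{-c_2ma_2^j}\le\varepsilon/2
\]
for large $m_0$. Call $Q$ \emph{seeded} if both searches find more than $c_1s$ vertices within $L$ steps. These events are independent over communities. So w.h.p.\ at least $(1-2\varepsilon)k$ communities are seeded.

\medskip
\textbf{Step 2: the balls do not both cover another community.} We claim that there is a constant $c_3>0$ such that, with probability $1-o(1)$,
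\begin{equation}\label{eq:light}
\max_i|B_i|\le n^{1-c_3}\qquad\text{and}\qquad\min_i|B_i\cap Q'|\le sn^{-c_3}\quad\text{for every community }Q'\ne Q .
\end{equation}
Explore $G_1$ from $S_i$. Let $Z_j$ be the size of generation $j$, and let $Z'_j$ be the number of its vertices in $Q'$. Given the past, each is a sum of independent indicators. Bernstein's inequality and a union bound show that, with probability $1-o(1)$, for all $j<L$ and all $Q'$,
\[
Z_{j+1}\le(1+o(1))\,dZ_j+\log^3n,\qquad Z'_{j+1}\le(1+o(1))\,(aZ'_j+dZ_j/k)+\log^3n .
\]
Since $L=O(\log n)$ and $1<a<d$, this gives $|B_i|\le n^{o(1)}md^L$. It also gives
\begin{equation}\label{eq:other}
|B_i\cap Q'|\le n^{o(1)}\big(md^L/k+a^{L-j_0}\big)\qquad\text{if $Q'$ is at distance more than $j_0$ from $S_i$.}
\end{equation}
If $\delta>0$, take $j_0=0$. Then~\eqref{eq:light} follows from~\eqref{eq:L} for small $\varepsilon$.

If $\delta=0$, let $j_0$ be the largest integer with $d^{4j_0}\le\min\{k,s\}$. Then $a^{j_0}$ is at least a positive power of $n$ that does not depend on $\varepsilon$. By~\eqref{eq:L} and~\eqref{eq:other}, it suffices to show that no $Q'\ne Q$ is within distance $j_0$ of both seed sets. Otherwise, there is either a path of length at most $2j_0$ from $S_1$ to $S_2$, or a pair of disjoint paths of length at most $j_0$, from $S_1$ and from $S_2$, whose last edges enter the same $Q'$ from outside. The expected number of these configurations is at most
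\[
n^{o(1)}\big(d^{2j_0}/s+k\,(d^{j_0}/k)^2\big)=o(1).
\]
This proves the claim.

\medskip
\textbf{Step 3: the set $A_0$ lies in $Q$ and contains a random subset of it.} Condition on $G_1$ and on the colors. Each pair $e\notin G_1$ then belongs to $G_2$ independently, with probability $(1+o(1))\varepsilon\Lambda_e$. Under~\eqref{eq:light}, a vertex outside $Q$ has an expected number $O(n^{-c_3})$ of $G_2$-neighbors in at least one of the two balls. With $t=\lceil2/c_3\rceil$, it joins $A_0$ with probability $O(n^{-2})$. Hence $A_0\subseteq Q$ with probability $1-o(1)$.

Suppose that $Q$ is seeded. Outside an event of probability $o(1)$, each $B_i\cap Q$ contains at least $c_1s/3$ red vertices, and all degrees in $G_1$ are at most $\log n$. Each blue vertex of $Q$ then joins $A_0$ with probability at least a constant $c_4>0$, by Harris's inequality applied to the two requirements. These events involve disjoint sets of pairs, so they are independent. We can therefore couple $A_0$ with a set $A_1\subseteq Q$ that contains each vertex with probability $c_4/2$, independently of the other vertices and of $G_1$. Under this coupling, the probability that $Q$ is seeded and $A_1\not\subseteq A_0$ is $o(1)$.

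\medskip
\textbf{Step 4: the candidate.} The graph $G_1[Q]$ converges locally in probability to a Galton--Watson tree with offspring law $\mathrm{Poi}(a_1)$~\cite[Chapter~2]{vdH}, and the same holds with the independent marks $A_1$. Consider the vertices of $Q$ that have two nontrivial paths of length at most $h$ to $A_1$, disjoint except at their start. Their proportion converges to the probability of this event for the root of the tree. Every infinite subtree contains a mark almost surely. As $h\to\infty$, this probability thus increases to at least the probability that two children of the root have infinite subtrees, which is $\varphi(a_1)$. Fix $h$ so that it exceeds $\varphi'$. All these vertices belong to $A$ when $A_1\subseteq A_0$.

If $A_0\subseteq Q$, then every vertex of $A\setminus Q$ lies on a path of length at most $2h$ that starts in $Q$, leaves it and ends in it. The expected number of such paths is $O(s/k)$.

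Call $Q$ \emph{good} if $|A\cap Q|\ge\varphi's$ and $|A\setminus Q|\le s/\sqrt k$. We have shown that $Q$ is seeded but not good with probability $o(1)$. By Markov's inequality, w.h.p.\ at least $(1-3\varepsilon)k$ communities are good.

\medskip
\textbf{Step 5: the test.} Condition on $G_1$, $G_2$ and the colors, which determine all candidates. For a candidate with $|A|\le2s$, the number of $G_3$-edges in $A$ is a sum of independent indicators with mean
\[
\frac{\varepsilon a}{2s}\sum_Q|A\cap Q|^2+o(s).
\]
It deviates from its mean by $s/\log n$ with probability $\exp(-\Omega(s/\log^2n))$. Because $\delta<1-\chi$, a union bound over the at most $n^{2m}$ candidates applies. So w.h.p.\ the candidate of every good community is kept, and every kept candidate satisfies $\sum_Q|A\cap Q|^2\ge(1-2\varepsilon)|A|^2$. In particular, a kept candidate has at least $(1-2\varepsilon)|A|$ vertices in one community.

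\medskip
\textbf{Step 6: the output.} Each block has size between $(1-\sqrt\varepsilon)\varphi's$ and $2s$. All but a fraction $3\varepsilon$ of it lies in one community, which we call its \emph{owner}. Call its other vertices \emph{misplaced}. At most $3\varepsilon n$ vertices are misplaced in total.

If a good community owns no block, then its candidate was rejected in the scan, so the community contains at least $\sqrt\varepsilon\varphi's/2$ misplaced vertices. This happens for at most $O(\sqrt\varepsilon)k$ communities. Hence $(1-O(\sqrt\varepsilon))k$ communities own a block. As $m_T\sim ks^2/2$, we obtain
\[
m_{CT}\ge(1-O(\sqrt\varepsilon))\,\varphi'^2\,m_T\qquad\text{and}\qquad m_{CT}\ge(1-O(\varepsilon))\,m_C .
\]
Both $m_C$ and $m_T$ are $O(ns)=o(n^2)$. Therefore
\[
\rho(C,T)=\frac{m_{CT}}{\sqrt{m_Cm_T}}+o(1)\ge(1-O(\sqrt\varepsilon))\,\varphi' .
\]
The right side tends to $\varphi(a)$ as $\varepsilon\to0$. \qed

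\subsection{Proof of Theorem~\ref{thm:main}(iii)}\label{app:poly}

Let $L$ be the least integer with $a^L\ge s$. The hypothesis $a>d^{1-\chi}$ is equivalent to $\chi\log a>(1-\chi)\log(1/\lambda)$, so $k\lambda^L\ge n^{\Omega(1)}$. Fix an integer $t$ with $(k\lambda^L)^t\ge k$ for all large $n$. A \emph{bundle} is an ordered $t$-tuple of internally disjoint paths of length $L$ from $1$ to $2$. Let $f$ be the number of bundles in $G$. It is a polynomial of degree $tL=O(\log n)$. Counting only the bundles that lie in one community, and using $p\ge a/s$, we get
\[
\E[f\1\{\sigma_1=\sigma_2\}]\ge\frac{1-o(1)}k\,s^{t(L-1)}\Big(\frac as\Big)^{tL}\ge\frac{1-o(1)}k .
\]
We will show that $\E[f^2]=O(1/k)$. Since $f$ takes integer values, $\E[f]\le\E[f^2]$. It then follows that $\E[fx]\ge(1-o(1))/k$, which proves the result.

\medskip
\textbf{The probability of a union of two bundles.} Let $\alpha$ be such a union, and write $\ell=\ell(\alpha)=\cyc(\alpha)+1$. We claim that
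\begin{equation}\label{eq:max}
\lambda^{|F|}k^{\cyc(F)}\le\lambda^{|\alpha|}k^{\cyc(\alpha)}\qquad\text{for all }F\subseteq\alpha .
\end{equation}
Identify the two roots, so that $\alpha$ becomes a union of $2t$ cycles of length $L$. Let $u$ be the difference between the cycle ranks of $\alpha$ and $F$ after this identification. Add the $2t$ cycles to $F$ one at a time. A cycle that brings a new edge brings at most $L$ of them and raises the rank by at least one. Hence $|\alpha\setminus F|\le uL$.

If $F$ connects the roots, then $\cyc(\alpha)-\cyc(F)=u$, and~\eqref{eq:max} follows from $k\lambda^L\ge1$. Otherwise $\cyc(\alpha)-\cyc(F)=u-1$. In this case each of the $t$ edge-disjoint paths of the first bundle has an edge outside $F$, so $u\ge t$. Now~\eqref{eq:max} follows from $(k\lambda^L)^t\ge k$.

Averaging~\eqref{eq:FK} over the labels gives $\P(\alpha\subseteq G)=(d/n)^{|\alpha|}\E[k^{\cyc(F)}]$, where $F$ keeps each edge of $\alpha$ independently with probability $\lambda$. The graph $\alpha$ is reduced, and $\cyc(F)$ depends only on which segments lie entirely in $F$. By~\eqref{eq:kernel}, there are at most $8^\ell$ sets of segments. Applying~\eqref{eq:max} to each of them, we obtain
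\begin{equation}\label{eq:union}
n^{v(\alpha)}\,\P(\alpha\subseteq G)\le n^{|\alpha|-\ell}\,8^\ell\Big(\frac an\Big)^{|\alpha|}k^{\ell-1}=\frac1k\,a^{|\alpha|}\Big(\frac8s\Big)^\ell .
\end{equation}

\medskip
\textbf{Summing over overlaps.} The common vertices and edges of two bundles form three kinds of pieces. There are $i$ whole paths from $1$ to $2$. There are at most $2t$ shorter paths that start at a root, of total length $l$. Finally, there are $j$ components that avoid the roots, each of which is a path or a single vertex. Then $\ell(\alpha)=2t-i+j$ and $|\alpha|\le(2t-i)L-l$. Since $a^L\le as$, the right side of~\eqref{eq:union} is at most
\[
k^{-1}(8a)^{2t}\,a^{-l}\,(8/s)^j .
\]
An overlap pattern records the positions of the pieces in both bundles, and at most $n^{v(\alpha)}$ pairs of bundles have a given pattern. Given their lengths, the pieces of the first two kinds can be placed in $O(1)$ ways. Each piece of the third kind can be chosen and placed in at most $2(tL)^3$ ways. Therefore
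\[
\E[f^2]\le\frac{O(1)}k\Big(\sum_{l\ge0}a^{-l}\Big)^{2t}\sum_{j\ge0}\Big(\frac{16(tL)^3}s\Big)^j=O(1/k),
\]
because $a>1$ and $L^3=o(s)$. \qed

\section{Proof for Arbitrary Partitions (Section~\ref{sec:arbitrary})}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
Take $q_0=q$, so that $b_e=p-q$. Write $N=N_z$. In~\eqref{eq:w}, take $\kappa=(p-q)/q$ and $\theta=s_z/N$, and put $\Delta=q\kappa^r/(1-p)$. Condition~\eqref{eq:cond} then reads $\Delta\max\{D,N\theta^r\}\le c$.

Draw $\xi_1,\dots,\xi_n$ independently from $\pi$ conditioned on $\{y:\pi_y\le\pi_z\}$. Let $\tau^\alpha_i=z$ if $i=2$ or $i\in V^\circ(\core(\alpha))$, and let $\tau^\alpha_i=\xi_i$ otherwise. By Lemma~\ref{lem:core}, this is a relabeling of height $2$. For the empty graph, $\pi_z\cE_\emptyset=\theta\le\theta^{r-1}$.

Now let $\alpha$ have $m\ge1$ edges and $v$ non-root vertices, and suppose that $\cE_\alpha\ne0$. By Lemma~\ref{lem:coef}, we have $v\le m$, $w(\alpha)=\kappa^m\theta^{v+1}$, and
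\[
\|g_\alpha\|_\infty\le(4q\kappa)^m(2\pi_z)^v .
\]
Let $\tau$ be in the support of $\nu_\alpha$. Each edge of the core has $\Lambda_e(\tau)=p\ge q\kappa$, and every other edge has $\Lambda_e(\tau)\ge q$. In the ratio $\P_z(\sigma_{V(\alpha)}=\tau)/\nu_\alpha(\tau)$, each vertex of $V^\circ(\core(\alpha))$ contributes $\pi_z=\theta N/n$, and every other vertex of $V^\circ(\alpha)$ contributes $N/n$. Hence
\[
\frac{\mu_\alpha(\tau)}{\nu_\alpha(\tau)}\ge q^m\Big(\frac Nn\Big)^{v+1}w(\core(\alpha))\ge q^m\Big(\frac Nn\Big)^{v+1}w(\alpha)^{2-r}.
\]
Combining the two bounds gives
\[
\pi_z\,\cE_\alpha\le\theta^{r-1}\,(16\Delta)^m\Big(\frac{4N\theta^r}n\Big)^v .
\]
Let $m\le D$. By~\eqref{eq:fact} and $v+2\le3m$, the number of graphs with given $m$ and $v$ is at most
\[
\frac{n^v}{v!}\cdot\frac{(v+2)^{2m}}{m!}\le n^v\,e^{6m}\,(3D)^{m-v}.
\]
Summing over $0\le v\le m$, we obtain
\[
\pi_z\sum_{|\alpha|\le D}\cE_\alpha\le\theta^{r-1}\Big(1+\sum_{m\ge1}(m+1)(64e^6c)^m\Big)\le2\theta^{r-1}
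\]
for a small enough absolute constant $c$. Since $\E_z[f\1\{\sigma_1=z\}]=\pi_z\,\E[f\mid\sigma_1=\sigma_2=z]$, Lemma~\ref{lem:dual} completes the proof.
\end{proof}

\end{document}
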